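# A short proof that the Betti category determines the minimal projective resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tchernev and Varisco proved that the minimal projective resolution of a module over an EI category is determined by the restriction of the module to its Betti category. We prove their theorem from the definitions in about a page. The key point is that being a projective cover is a single splitting condition, and splittings survive restriction. One further paragraph removes the Artinian hypotheses from the theorem.

## 1. The theorem

### Definitions

Fix a commutative ring $k$. A *module* over a small category $\mathcal C$ is a functor $X:\mathcal C\to k\text{-Mod}$. We write $ux$ for $X(u)(x)$. Kernels and images are computed objectwise.

A *projective cover* is a surjection $p:P\to Z$, with $P$ projective, such that a map $g:Y\to P$ is onto whenever $pg$ is onto. A *minimal projective resolution* $P_\bullet\to M$ is obtained by splicing projective covers $P_n\to Z_n$, where $Z_0=M$ and $Z_{n+1}=\ker(P_n\to Z_n)$.

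Suppose that $\mathcal C$ is *EI*, meaning that all its endomorphisms are invertible. Any two morphisms $c\to d$ and $d\to c$ are then invertible, because both composites are. Consequently,

$$\text{a composite with a non-invertible factor is non-invertible.}\tag{EI}$$

Write $c<d$ if there is a non-invertible morphism $c\to d$. By (EI), this is a strict partial order on the objects. Put

$$JX(d)=\sum_{u:c\to d\ \text{non-invertible}}uX(c),\qquad \operatorname{minsupp}X=\{d: JX(d)\ne X(d)\}.$$

The *Betti category* $\mathcal B(M)$ is the full subcategory on $\bigcup_n\operatorname{minsupp}P_n$, where $P_\bullet\to M$ is a minimal projective resolution. Its set of objects is closed under isomorphism.

Let ${\uparrow}\operatorname{supp}M$ be the set of objects that receive a morphism from some $c$ with $M(c)\neq0$. This set is *Artinian* if it has no infinite descending chain.

For a functor $i:\mathcal E\to\mathcal C$, restriction is $i^*X=X\circ i$. Its left adjoint, induction, is

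$$i_!Y(d)=\Big(\bigoplus_{a\in\mathcal E}k[\mathcal C(ia,d)]\otimes Y(a)\Big)\Big/\big\langle (u\circ iw)\otimes y-u\otimes wy\big\rangle .$$

### Statement

**Theorem A** (Tchernev–Varisco [TV16, Theorem 8.1]). *Let $\mathcal C$ and $\mathcal D$ be small EI categories. Let $P_\bullet\to M$ and $Q_\bullet\to N$ be minimal projective resolutions over $\mathcal C$ and $\mathcal D$, respectively. Let $\alpha:\mathcal C'\to\mathcal D'$ be an equivalence between full subcategories of $\mathcal C$ and $\mathcal D$. Write $i:\mathcal C'\to\mathcal C$ for the inclusion, and $j:\mathcal C'\to\mathcal D$ for $\alpha$ followed by the inclusion. Assume that:*

1. *every object of $\mathcal B(M)$ is isomorphic to an object of $\mathcal C'$, and every object of $\mathcal B(N)$ is isomorphic to an object of $\mathcal D'$;*
2. *there is an isomorphism $f:i^*M\to j^*N$;*
3. *the sets ${\uparrow}\operatorname{supp}M$ and ${\uparrow}\operatorname{supp}N$ are Artinian.*

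*Then $\alpha$ induces an equivalence $\mathcal B(M)\simeq\mathcal B(N)$, and $f$ induces an isomorphism of complexes $P_\bullet\cong i_!\,j^*Q_\bullet$.*

**Theorem B.** *Theorem A holds without hypothesis 3.*

### Previous work

Gasharov, Peeva and Welker [GPW] showed that the lcm-lattice determines the minimal free resolution of a monomial ideal. Tchernev and Varisco [TV15, Theorem 5.3], and then Clark and Mapes [CM], replaced the lcm-lattice by the Betti poset. Theorem A generalizes these results and also covers toric rings.

The only proof of Theorem A that I know of is the one in [TV16]. It has three stages.

- It develops the functor $X\mapsto X/JX$, induction from the maximal subgroupoid, and a Nakayama lemma. These are used to construct free modules with prescribed minimal support (§5 and 6.2–6.4 of [TV16]).
- It deduces that $i^*P_\bullet$ is a projective resolution and that $i_!i^*P_\bullet\cong P_\bullet$ (8.4 and 8.5).
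- It compares the two resolutions up to homotopy and splits off a contractible summand. It then transports that summand to $\mathcal D$ to show that it vanishes.

The use of restriction and induction along full subcategories is classical; see Auslander [Au, §3]. Brüstle, Desrochers and Leblanc [BDL] recently applied it to free presentations of the constant module.

### What is new

Section 2 gives a new proof of Theorem A at full strength. Its central step, Lemma 2, uses one section of one map to prove three things: the restricted resolution is projective, it is *minimal*, and induction recovers the original resolution.

The first and third of these facts replace the construction of free modules. The second makes the last stage of the original proof unnecessary. The proof uses no free modules, groupoids, chain homotopies or contractible summands, and it cites no results. Of the first stage, only an elementary minimal-counterexample argument remains (Lemma 3).

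Theorem B, proved in Section 3, is new to my knowledge. I claim no novelty for the elementary facts in Lemma 1.

## 2. Proof of Theorem A

**Lemma 1.**

(a) *A surjection $p:P\to Z$ is a projective cover if and only if every map $g:Y\to P$ with $pg$ onto has a section.*

(b) *An isomorphism of modules lifts to an isomorphism between any minimal projective resolutions of them.*

*Proof.* (a) If $p$ is a projective cover, then such a $g$ is onto, and it splits because $P$ is projective. Conversely, the condition implies that every such $g$ is onto. It also implies that every surjection onto $P$ splits, so $P$ is projective.

(b) Let $p:P\to Z$ and $p':P'\to Z$ be projective covers, and choose $g:P\to P'$ with $p'g=p$. By (a), $g$ has a section $s$. Since $ps=p'$ is onto, $s$ is onto. Hence $g$ is an isomorphism. It identifies $\ker p$ with $\ker p'$, and we repeat the argument with these kernels. ∎

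Now let $i:\mathcal E\to\mathcal C$ be fully faithful. For a $\mathcal C$-module $X$, let $TX\subseteq X$ be the submodule spanned by all elements $ux$ with $x\in X(ia)$ and $u:ia\to d$. Say that $X$ is *generated on $\mathcal E$* if $TX=X$. This property passes to quotients. If $X$ has it, then

$$\text{a map } h \text{ into } X \text{ is onto as soon as } i^*h \text{ is onto.}\tag{G}$$

We read three facts off the formula for $i_!$.

- The map $y\mapsto \mathrm{id}\otimes y$ identifies $Y$ with $i^*i_!Y$. Its inverse is $iw\otimes y\mapsto wy$.
- The module $i_!Y$ is generated on $\mathcal E$, because $u\otimes y=u(\mathrm{id}\otimes y)$.
- Every map $g:Y\to i^*X$ extends to a map $\tilde g:i_!Y\to X$ with $i^*\tilde g=g$, given by $u\otimes y\mapsto u\,g(y)$. For $g=\mathrm{id}$, this is the natural counit $\varepsilon:i_!i^*X\to X$.

**Lemma 2.** *Let $p:P\to Z$ be a projective cover with $P$ generated on $\mathcal E$. Then $i^*p$ is a projective cover, and $\varepsilon:i_!i^*P\to P$ is an isomorphism.*

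*Proof.* Let $g:Y\to i^*P$ be a map with $(i^*p)g$ onto. By (G) for $Z$, the map $p\tilde g$ is onto. So $\tilde g$ has a section $s$, and $i^*s$ is a section of $g$. By Lemma 1(a), the surjection $i^*p$ is a projective cover.

Now take $g=\mathrm{id}$. Then $s$ is a section of $\varepsilon$, and $i^*s=\mathrm{id}$. By (G) for $i_!i^*P$, the map $s$ is onto. Hence $\varepsilon$ is an isomorphism. ∎

**Lemma 3.** *Under the hypotheses of Theorem A, every $P_n$ is generated on $\mathcal C'$ via $i$, and every $Q_n$ is generated on $\mathcal C'$ via $j$.*

*Proof.* Put $U={\uparrow}\operatorname{supp}M$. Suppose that $Z_n$ vanishes outside $U$, as $Z_0$ does. The submodule of $P_n$ that equals $P_n$ on $U$ and is zero elsewhere maps onto $Z_n$, so it is all of $P_n$. Thus $P_n$ and $Z_{n+1}$ vanish outside $U$. By induction this holds for every $n$.

If $TP_n\ne P_n$, hypothesis 3 therefore gives a minimal $d$ with $TP_n(d)\ne P_n(d)$. This $d$ is not isomorphic to any $ia$. Hypothesis 1 and the minimality of $d$ now give

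$$P_n(d)=JP_n(d)=J(TP_n)(d)\subseteq TP_n(d),$$

a contradiction. The proof for $Q_n$ is the same. ∎

**Proof of Theorem A.** Restriction is exact. So, by Lemmas 2 and 3, the complexes $i^*P_\bullet$ and $j^*Q_\bullet$ are minimal projective resolutions of $i^*M$ and $j^*N$. By Lemma 1(b), $f$ lifts to an isomorphism $i^*P_\bullet\cong j^*Q_\bullet$. Lemma 2 and the naturality of $\varepsilon$ then give

$$P_\bullet\cong i_!i^*P_\bullet\cong i_!\,j^*Q_\bullet .$$

It remains to compare the Betti categories. Since $P_n$ is generated on $\mathcal C'$, the module $JP_n(ia)$ is spanned by the elements $uvx$, where $x\in P_n(ib)$, $v:ib\to c$, and $u:c\to ia$ is non-invertible. By (EI), the composites $uv$ that arise are exactly the non-invertible morphisms $ib\to ia$. Hence $JP_n(ia)=J(i^*P_n)(a)$. The same holds for $Q_n$ and $j$. Since $i^*P_n\cong j^*Q_n$, we obtain

$$a\in\mathcal B(M)\iff \alpha a\in\mathcal B(N)\qquad\text{for all }a\in\mathcal C'.$$

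Thus $\alpha$ restricts to an equivalence $\mathcal C'\cap\mathcal B(M)\to\mathcal D'\cap\mathcal B(N)$. By hypothesis 1, the inclusions of these two categories into $\mathcal B(M)$ and $\mathcal B(N)$ are equivalences. ∎

## 3. Proof of Theorem B

Hypothesis 3 was used only in Lemma 3. It therefore suffices to replace that lemma by the following one.

**Lemma 4.** *Let $\mathcal C$ be a small EI category, $i:\mathcal E\to\mathcal C$ a fully faithful functor, and $P$ a projective $\mathcal C$-module. If every object of $\operatorname{minsupp}P$ is isomorphic to some $ia$, then $P$ is generated on $\mathcal E$.*

*Proof.* Write $P$ as a direct summand of a free module $F=\bigoplus_s k[\mathcal C(c_s,-)]$, with projection $e:F\to P\subseteq F$. Let $b_s\in F(c_s)$ be the generators. Then $F(d)$ has a $k$-basis consisting of the *terms* $ub_s$ with $u:c_s\to d$. Call such a term *bad* if $u$ does not factor through any object $ia$.

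Let $x\in P(d)$, and write $x=\sum\lambda_{u,s}\,ub_s$ as a finite sum with nonzero coefficients. Then

$$x=e(x)=\sum\lambda_{u,s}\,u\,e(b_s).\tag{$*$}$$

Suppose that $vb_t$ is a bad term of $x$. By $(*)$, we have $v=uw$ for some term $ub_s$ of $x$ and some term $wb_t$ of $e(b_s)$. The term $ub_s$ is then bad too. In particular $c_s$ is not isomorphic to any $ia$, so

$$e(b_s)\in P(c_s)=JP(c_s)\subseteq JF(c_s).$$

By (EI), $w$ is non-invertible, and hence $c_t<c_s$.

So every bad term of $x$ gives another bad term of $x$ with strictly larger source. As $x$ has only finitely many terms, none is bad. Now $(*)$ shows that $x\in TP(d)$. ∎

This proves Theorem B.

The use of the equation $x=e(x)$ on a finite support is adapted from Bass's proof that a nonzero projective module differs from its radical [Ba, Proposition 2.7]. Related structure theorems for projective modules are due to Höppner and Lenzing [HL] for posets, and to Lück [Lü, §9] for EI categories under finiteness assumptions.

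**Example.** Let $k$ be a field. Over the poset $(\mathbb R^r,\le)$ with $r\geq1$, hypothesis 3 fails for every nonzero module. Minimal resolutions can nevertheless exist. For $r=1$, write $k_I$ for the module equal to $k$ on an interval $I$, with identity maps there, and equal to zero elsewhere. Then

$$0\to k_{[1,\infty)}\to k_{[0,\infty)}\to k_{[0,1)}\to0$$

is a minimal projective resolution with Betti category $\{0<1\}$. Theorem B applies to it, while Theorem A does not.

## 4. The toric applications

For completeness, we recover the three toric theorems of [TV16]. The deductions follow that paper, and nothing above depends on them.

Let $k$ be a field, and let $S\subseteq\mathbb N^r$ be an affine monoid with minimal generators $a_1,\dots,a_m$. Grade $A=k[x_1,\dots,x_m]$ by $\deg x_l=a_l$. Let $\mathcal C$ be the EI category whose objects are the elements of $\mathbb Z^r$ and whose morphisms $c\to d$ are the monomials of degree $d-c$.

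The $\mathcal C$-modules are the graded $A$-modules, and $JX=(x_1,\dots,x_m)X$. By the graded Nakayama lemma, the minimal graded free resolution $P_\bullet$ of $k[S]$ is a minimal projective resolution. The objects of $\mathcal B(k[S])$ are thus the finitely many degrees in which $\operatorname{Tor}^A_*(k[S],k)$ is nonzero. They lie in $S$. On any full subcategory with objects in $S$, the module $k[S]$ restricts to the constant module $k$. Hypothesis 2 is therefore automatic for such subcategories.

**The Betti category determines the minimal resolution** ([TV16, Theorem 9.5]). Given two toric rings with equivalent Betti categories, apply Theorem A with $\mathcal C'$ and $\mathcal D'$ equal to those categories.

**The bar resolution induces a free resolution** ([TV16, Theorem 9.2]). Let $i$ be the inclusion of $\mathcal B(k[S])$. Let $F_\bullet$ be any free resolution of the constant module on this category, for instance the normalized bar resolution, which is finite. By Lemmas 2 and 3, $i^*P_\bullet$ is a projective resolution of the same module, so the two complexes are homotopy equivalent. Hence $i_!F_\bullet$ is homotopy equivalent to $i_!i^*P_\bullet\cong P_\bullet$. Since $i_!$ preserves representable modules and direct sums, $i_!F_\bullet$ is a free resolution of $k[S]$.

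**The lub-category determines the Betti category and the minimal resolution** ([TV16, Theorem 9.9]). Order $S$ by $b\le c$ if $c-b\in S$. For $I\subseteq\{1,\dots,m\}$, put $a_I=\sum_{l\in I}a_l$. The lub-category is the full subcategory on the minimal upper bounds in $S$ of families of elements $a_I$. By Theorem A, it suffices to show that it contains every object $c$ of the Betti category.

Up to a shift, the degree-$c$ part of the Koszul complex of $k[S]$ is the reduced chain complex of the simplicial complex $\Delta_c=\{I:a_I\le c\}$. Suppose that $c$ is not a minimal upper bound of $\{a_I:I\in\Delta_c\}$. Then there are an upper bound $b$ and an index $l$ with $b+a_l\le c$. This makes $\Delta_c$ a cone with apex $l$. Hence $\operatorname{Tor}^A_*(k[S],k)_c=0$, and $c$ is not in the Betti category.
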